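\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Tanner Codes on Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the codes formed by the functions on the $\F_q$-points of a flag variety $G/B$ that are polynomials of degree $d$ along every line. They contain the Reed--Muller type codes of $G/B$. For every $q$ and every $d\le q-2$, we show that the minimum distance is the number of flags over the smallest subfield with at least $q-d$ elements, up to a factor exponential in the rank of $G$. The length is exponential in the square of the rank. The lower bound holds for arbitrary component codes. It follows that over a prime field, component codes of distance three suffice to obtain asymptotically good codes from Ramanujan complexes of large dimension.
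\end{abstract}
\maketitle

\section{Introduction}

The minimum distance of Grassmann codes was found by Nogin \cite{N}, and that of affine Grassmann codes by Beelen, Ghorpade and H{\o}holdt \cite{BGH}. It is natural to ask the same question for flag varieties and for forms of higher degree. Rodier \cite{R} treated linear forms on the variety of point-hyperplane flags; see also the survey \cite{Li}. Grassmann codes are determined by conditions along the lines of the Grassmannian \cite{BP,Pi}, that is, they are Tanner codes \cite{T}. Imposing Reed--Solomon conditions along the lines of a flag variety $G/B$ likewise gives a Tanner code, which contains the code of forms of degree $d$. For $G=\mathrm{SL}_3$ this is a graph code of the kind studied by H{\o}holdt and Justesen \cite{HJ1,HJ2}. There are two standard lower bounds for such codes, the tree bound \cite{T} and the eigenvalue bound \cite{SS}. In a projective plane the latter says nothing once the distance of the component code is at most $\sqrt q$.

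In this paper we determine the growth of the minimum distance with the rank, for every finite field, every degree and every split type. Let $G$ have rank $n$ and let $N=\dim G/B$, so that $N$ has order $n^2$. Let $d\le q-2$, and let $q_0$ be the smallest order of a subfield of $\F_q$ with $q_0\ge q-d$. We prove that the minimum distance is
$$
q_0^{\,N-O_q(n)},
$$
and that it is exactly the number of flags over $\F_{q_0}$ when $d=q-q_0$ (Theorem \ref{thm:main}). The tree bound gives only about $(q-d)^N$. Thus the exponent is a step function of $d$, with one step for each subfield. The main result behind this is geometric (Theorem \ref{thm:thick}): a set of flags that meets no line in just one or two points is already almost as large as the flag variety of a subfield, and longer intersections force larger subfields. We deduce the order of magnitude of the logarithm of the relative distance for the usual flag codes over prime fields, in all degrees (Corollary \ref{cor:flag}). We also obtain good codes from Ramanujan complexes far below the eigenvalue threshold (Theorem \ref{thm:ram}).

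The idea of applying the Balog--Szemer\'edi--Gowers and Freiman--Ruzsa theorems to point sets with many collinear triples over $\F_p$ is due to Bhattacharyya, Dvir, Saraf and Shpilka \cite{BDSS}. Proposition \ref{prop:rich} adapts it to detect subfields, in the spirit of \cite{BKT}, and uses the bounds of Sanders \cite{Sa}. The exact values in Section \ref{sec:sub} are elementary, and in rank two they belong to the circle of ideas in \cite{T,HJ2}. The main new step is Lemma \ref{lem:step}, which passes from one rank to the next with a bounded loss on average. Our results concern large rank. In rank two the question is of Szemer\'edi--Trotter type (see \cite{Le}), and we add nothing there. The exact minimum distance of the usual flag codes remains open in general.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to the base $2$, we write $x_+=\max(x,0)$, and the constants implied by $O(\cdot)$ are absolute. Let $G$ be a split, simple, simply connected group of rank $n$ over $\F_q$, with Borel subgroup $B$ and Weyl group $W$. Let $\ell$ be the length function of $W$, let $N=\dim G/B$, and put $P(t)=\sum_{w\in W}t^{\ell(w)}$. The set $\X=(G/B)(\F_q)$ has $P(q)$ elements, called \emph{chambers}. Since $P(t)$ is a product of $n$ polynomials of the form $1+t+\dots+t^e$ with $e\ge1$, we have
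\begin{equation}\label{eq:P}
(1+1/t)^n\,t^N\le P(t)\le 2^nt^N\qquad\text{for } t\ge2 .
\end{equation}
For each simple reflection $s$, the set $\X$ is partitioned into \emph{$s$-panels} of $q+1$ chambers. We refer to \cite{AB} for the language of buildings, and write $\delta(E,F)\in W$ for the Weyl distance. Given a chamber $E$ and an $s$-panel, there is $w\in W$ with $\ell(ws)>\ell(w)$ such that one chamber of the panel is at distance $w$ from $E$ and all the others are at distance $ws$.

In type $A_n$ a chamber is a complete flag $V_1\subset\dots\subset V_n$ in a space $V$ of dimension $n+1$, and a panel is obtained by varying one $V_i$. In types $B_n$, $C_n$, $D_n$, the space $V$ has dimension $2n+1$, $2n$, $2n$ and carries a quadratic or alternating form. A chamber then consists of totally singular subspaces $V_1\subset\dots\subset V_{n-2}$ and two further ones containing $V_{n-2}$, at least one of which is maximal. We call these four types \emph{classical}. If $n-j+1\ge4$, the chambers with given $V_1,\dots,V_{j-1}$ form the building of the same type and of rank $n-j+1$, attached to $V/V_{j-1}$ or to $V_{j-1}^\perp/V_{j-1}$.

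Embed $G/B$ in projective space by the line bundle of weight $\rho$, the sum of the fundamental weights. In type $A$ this is the Pl\"ucker embedding followed by the Segre embedding. It is defined over the prime field, and it maps each panel onto the set of $\F_q$-points of a line. Let $\widehat\X$ be the set of nonzero vectors over $\F_q$ that represent chambers.

\begin{definition}
Let $0\le d\le q-1$. The flag code $C(G,d)$ consists of the functions on $\widehat\X$ given by homogeneous polynomials of degree $d$. The Tanner code $T(G,d)$ consists of the functions $\widehat\X\to\F_q$ that are given by a binary form of degree $d$ over each panel.
\end{definition}

Choosing one vector for each chamber, we obtain linear codes $C(G,d)\subseteq T(G,d)$ of length $P(q)$. Each panel imposes $q-d$ conditions, so the rate of $T(G,d)$ is at least $1-n(q-d)/(q+1)$.

\begin{definition}
A nonempty set $\Phi$ of chambers is $S$-thick if every panel that meets $\Phi$ contains at least $S$ elements of $\Phi$. For $3\le S\le q+1$, we denote by $q_0=q_0(S)$ the smallest order of a subfield of $\F_q$ with at least $S-1$ elements.
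\end{definition}

The support of a nonzero word of $T(G,d)$ is $(q+1-d)$-thick. More generally, if arbitrary linear codes of distance at least $S$ are placed on the panels, then the support of a nonzero word of the resulting Tanner code is $S$-thick.

\begin{lemma}\label{lem:cells}
Let $\Phi$ be $S$-thick, let $E$ be any chamber, and let $n_w$ be the number of $F\in\Phi$ with $\delta(E,F)=w$. If $\ell(ws)>\ell(w)$, then $n_{ws}\ge(S-1)n_w$. In particular, $\#\Phi\ge P(S-1)$.
\end{lemma}
\begin{proof}
The chambers counted by $n_w$ lie in distinct $s$-panels, each of which contains at least $S-1$ chambers counted by $n_{ws}$. Taking $E\in\Phi$ gives $n_w\ge(S-1)^{\ell(w)}$.
\end{proof}

The next lemma says that the points of a thick set do not concentrate in a subspace.

\begin{lemma}\label{lem:spread}
Let $G$ be classical, with $n\ge4$ unless the type is $A$. Let $F$ be chosen uniformly from a $3$-thick set $\Phi$. If $U$ is a subspace of $V$ and $\theta=\Pr(V_1\subseteq U)>0$, then $\codim U=O(\log(2/\theta))$.
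\end{lemma}
\begin{proof}
Let $Z$ be a proper nonzero subspace in type $A$, and a maximal singular subspace in the other types. Choose a chamber $E$ containing $Z$, and let $W_J$ be the maximal parabolic subgroup of $W$ corresponding to $Z$. Let $w$ be the shortest element of $W_J\,\delta(E,F)$, and let $w^*$ be the longest of all the shortest coset representatives. Put $\kappa(F)=\ell(w^*)-\ell(w)$. Then $w^*=ws_1\cdots s_\kappa$ for some simple reflections $s_i$, and Lemma \ref{lem:cells} gives $n_{vw^*}\ge2^\kappa n_{vw}$ for all $v\in W_J$. Hence the coset $W_Jw$ has probability at most $2^{-\kappa}$.

The number of cosets with $\kappa=k$ is the coefficient of $t^k$ in a Gaussian binomial coefficient or in a product $(1+t)(1+t^2)\cdots(1+t^e)$. It is therefore at most the number of partitions of $k$, which is $2^{O(\sqrt k)}$. So there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{eq:tail}
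\Pr(\kappa(F)\ge k)\le C_0(2/3)^k .
\end{equation}

In type $A$, put $V_0=0$ and $V_{n+1}=V$, and let $I$ be the set of $i$ with $V_i\cap Z\ne V_{i-1}\cap Z$. Then $\kappa(F)$ is the number of pairs $i<j$ with $i\in I$ and $j\notin I$. Thus $V_1\subseteq Z$ implies $\kappa(F)\ge\codim Z$, and the lemma follows from \eqref{eq:tail} with $Z=U$.

In the other types, $F$ is joined by a gallery of length $\kappa(F)$ to a chamber containing a maximal singular subspace opposite to $Z$. For that chamber, $V_{n-2}\cap Z=0$. Each step of a gallery changes $\dim(V_{n-2}\cap Z)$ by at most one, so
\begin{equation}\label{eq:polar}
\kappa(F)\ge\dim(V_{n-2}\cap Z).
\end{equation}
Let $k$ be the least integer with $C_0(2/3)^k<\theta/2$, and let $\Phi'$ be the set of $F\in\Phi$ for which $U\cap V_{n-2}$ has codimension less than $k$ in $V_{n-2}$. Given all members of $F$ other than $V_1,\dots,V_{n-3}$, the flag $(V_1,\dots,V_{n-3})$ is uniform on a $3$-thick set of complete flags of $V_{n-2}$. By the type $A$ case, the event that $V_1\subseteq U$ and $F\notin\Phi'$ has probability less than $\theta/2$. Hence $\Pr(F\in\Phi')>\theta/2$.

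Fix $F'\in\Phi'$ and let $Z$ be a maximal singular subspace of $F'$. By \eqref{eq:tail} and \eqref{eq:polar}, some $F\in\Phi'$ satisfies $\dim(V_{n-2}\cap V'_{n-2})<k$. Then $\dim U\ge2(n-2-k)-k$, and so $\codim U\le3k+5$.
\end{proof}

\section{Codewords from subfields}
\label{sec:sub}

\begin{proposition}\label{prop:exact}
Suppose that $t=1$ or that $t$ is the order of a subfield of $\F_q$. Then $T(G,q-t)$ has minimum distance $P(t)$, and $T(G,d)$ has minimum distance at most $P(t)$ for $q-t\le d\le q-1$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:cells} shows that $T(G,q-t)$ has minimum distance at least $P(t)$.

For $t=1$, give the vectors over the chamber $wB$ the value $(-1)^{\ell(w)}$, for $w\in W$, and give all other vectors the value $0$. Over each panel this function is zero or equals $x^{q-1}-y^{q-1}$ in a suitable basis. Its weight is $\#W=P(1)$.

For $t>1$, put $f(cv)=c^{q-t}$ whenever $c\in\F_q^*$ and $v\in\widehat\X$ has coordinates in $\F_t$, and put $f=0$ elsewhere. This is well defined because $t-1$ divides $q-t$. A panel containing an $\F_t$-rational chamber is defined over $\F_t$. In an $\F_t$-rational basis, $f$ is given over that panel by
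$$
\frac{x^qy-xy^q}{x^ty-xy^t}.
$$
Indeed, this is a form of degree $q-t$ that vanishes on $\mathbb P^1(\F_q)\setminus\mathbb P^1(\F_t)$ and equals $1$ on $\F_t^2\setminus\{0\}$. Over all other panels $f$ vanishes. So $f$ is a codeword of weight $P(t)$.

For larger $d$, multiply the codeword by a power of a linear form that is nonzero somewhere on its support.
\end{proof}

\section{Point sets with many rich lines}
\label{sec:rich}

We use the following results from additive combinatorics. In (b) and (c) the sets are finite nonempty subsets of an abelian group, and throughout $K\ge1$.
\begin{itemize}
\item[(a)] Suppose that a bipartite graph with $a$ vertices on each side has at least $2^{-K}a^2$ edges. Then there are subsets $X$, $Y$ of the two sides, each of size at least $2^{-O(K)}a$, such that any $x\in X$ and $y\in Y$ are joined by at least $2^{-O(K)}a^2$ walks of length three \cite[\S6.4]{TV}.
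\item[(b)] We have $\#X\cdot\#(Y-Y')\le\#(X+Y)\cdot\#(X+Y')$. If $\#(Y-Y)\le2^K\#Y$, then $\#(3Y-2Y)\le2^{O(K)}\#Y$. These are inequalities of Ruzsa and Pl\"unnecke \cite[\S2.3, \S6.5]{TV}.
\item[(c)] If $\#(Y-Y)\le2^K\#Y$, then $2Y-2Y$ contains a symmetric coset progression $M$ of dimension $O(K^6)$ with $\#M\ge2^{-O(K^7)}\#Y$ \cite[Thm. 1.1]{Sa}. Here $M$ is the sum of a finite subgroup and of $O(K^6)$ arithmetic progressions centered at $0$.
\end{itemize}

\begin{proposition}\label{prop:rich}
Let $3\le S\le q+1$ and $K\ge S\log q$. Let $\A$ be a nonempty set of points in the projective space of an $\F_q$-vector space $V$. Suppose that at least $2^{-K}(\#\A)^2$ lines contain $S$ or more points of $\A$. Then there is a subspace $U$ of $V$ that contains at least $2^{-O(K^7)}\#\A$ points of $\A$ and satisfies
$$
q_0^{\dim U}\le2^{O(K^8)}\#\A .
$$
\end{proposition}
\begin{proof}
Let $\widehat\A$ be the set of vectors representing points of $\A$, and put $a=\#\widehat\A=(q-1)\#\A$. On each of the given lines, we can write $S$ points of $\A$ as $x$, $y$ and $x+cy$ for $c\in\Lambda$. Here $x,y\in\widehat\A$, and $\Lambda\subseteq\F_q^*$ is a set of size $S-2$ containing $1$. There are at most $q^S\le2^K$ such sets $\Lambda$. So for one of them, the bipartite graph
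$$
\{(x,y)\in\widehat\A\times\widehat\A\,:\,x+cy\in\widehat\A\text{ for all }c\in\Lambda\}
$$
has at least $2^{-4K}a^2$ edges. Let $X$ and $Y$ be as in (a). A walk $x,y',x',y$ gives
$$
x+cy=(x+cy')-(x'+cy')+(x'+cy).
$$
For $c\in\Lambda$, each element of $X+cY$ therefore has at least $2^{-O(K)}a^2$ representations as $z_1-z_2+z_3$ with $z_i\in\widehat\A$. Hence $\#(X+cY)\le2^{O(K)}a$, and (b) gives
\begin{equation}\label{eq:dilate}
\#(Y-cY)\le2^{O(K)}\#Y\qquad\text{for all }c\in\Lambda .
\end{equation}

Since $1\in\Lambda$, we may apply (c). Let $H$ be the additive group generated by $M$, and let $p$ be the characteristic. As $\log p\le K$, it follows from (b) that
$$
\#H\le p^{O(K^6)}\#M\le2^{O(K^7)}\#Y .
$$
The number of cosets of $H$ that meet $Y$ is at most $\#(Y+M)/\#M\le2^{O(K^7)}$. So there is $y_0\in Y$ such that $Y_0=Y\cap(y_0+H)$ satisfies
$$
\#Y_0\ge2^{-O(K^7)}\max(a,\#H).
$$
An element of $Y_0-cY_0$ has at most $\#(H\cap cH)$ representations as $y-cy'$ with $y,y'\in Y_0$. Together with \eqref{eq:dilate}, this gives
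\begin{equation}\label{eq:index}
[H+cH:H]=[cH:H\cap cH]\le2^{O(K^7)}\qquad\text{for all }c\in\Lambda .
\end{equation}

The field $\mathbb K=\F_p[\Lambda]$ has at least $S-1$ elements, hence at least $q_0$. It has an $\F_p$-basis $b_1=1,b_2,\dots,b_e$ in which each $b_i$ with $i>1$ equals $cb_j$ for some $c\in\Lambda$ and $j<i$. Note that $e\le K$. By \eqref{eq:index}, adding $b_iH$ to $b_1H+\dots+b_{i-1}H$ enlarges that group by a factor of at most $2^{O(K^7)}$. Thus the $\mathbb K$-vector space $H'=\sum_ib_iH$ has at most $2^{O(K^8)}a$ elements.

Let $U$ be the $\F_q$-span of $H'$ and $y_0$. Then $Y_0\subseteq U$ and $\dim U\le\dim_{\mathbb K}H'+1$, so that $q_0^{\dim U}\le q\,\#H'$. Both assertions follow.
\end{proof}

\section{Minimum distance}
\label{sec:mindist}

We shall estimate the size of a thick set through the entropy of a random element, revealing $V_1,V_2,\dots$ in turn. The following lemma compares two consecutive steps. The quantity $D$ measures how far the information in $V_1$ falls short of what the subfield $\F_{q_0}$ would give.

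\begin{lemma}\label{lem:step}
Let $G$ be classical of rank $n\ge4$, and let $3\le S\le q+1$. Put $m=\dim V$, and put $m'=m-1$ in type $A$ and $m'=m-2$ otherwise. Let $F$ be uniform on an $S$-thick set $\Phi$. Denote by $\mu$, $\nu$ and $\pi$ the distributions of $V_1$, of $V_2$ and of $(V_1,V_2)$, and set
$$
D=m\log q_0+\log\mu(V_1),\qquad D'=m'\log q_0+\log\frac{\pi(V_1,V_2)}{\mu(V_1)} .
$$
Then
$$
\E\,D_+\le S\left(\E\,(D'_+)^2-\E\,(D_+)^2\right)+O\big((S\log q)^{41}\big).
$$
\end{lemma}
\begin{proof}
In the panel of $F$ obtained by varying $V_1$, choose an ordered $S$-tuple of distinct elements of $\Phi$ uniformly at random. Each of them is uniformly distributed on $\Phi$. They have a common line $L=V_2$ and distinct points $x_1,\dots,x_S$ on $L$. Let $D_a$ and $D'_a$ be the values of $D$ and $D'$ at the $a$-th chamber, and put
$$
\lambda=-\log\nu(L),\qquad u_a=-\log\mu(x_a)-\frac\lambda2,\qquad z=m\log q_0-\frac\lambda2 .
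$$
Further, let $\gamma_a=-\log\big(\pi(x_a,L)/\nu(L)\big)$, and let $R$ be the largest of the numbers $\gamma_a+2\log q$ and $-u_a-u_b$ for $a\ne b$. Then
\begin{equation}\label{eq:DD}
D_a=z-u_a,\qquad D'_a\ge z+u_a-R,\qquad u_a+u_b\ge-R\quad(a\ne b).
\end{equation}

A line has $q+1$ points, so $\Pr(\gamma_a>t)\le(q+1)2^{-t}$. The inequality $-u_a-u_b>t$ means that $\nu(L)<2^{-t}\mu(x_a)\mu(x_b)$. The probability that $(x_a,x_b)$ is a given pair of points is at most the value of $\nu$ on the line joining them. Summing over pairs, we get $\Pr(-u_a-u_b>t)\le2^{-t}$. Consequently,
\begin{equation}\label{eq:R}
\Pr(R>t)\le q^7\,2^{-t}.
\end{equation}

Let $Z=\max_aD_a$, and let $k_0=\lceil(C_1S\log q)^{20}\rceil$ for a sufficiently large absolute constant $C_1$. Fix an integer $k\ge k_0$ and put
$$
K=k^{1/10},\qquad r=\frac K{10S}.
$$
Then $K\ge(C_1S\log q)^2$ and $r\ge7\log q+\sqrt K$. We divide the event $k\le Z<k+1$ into three cases.

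\smallskip
{\bf Case 1:} $R>r$. By \eqref{eq:R}, this has probability at most $2^{-\sqrt K}$.

\smallskip
{\bf Case 2:} $R\le r$ and $u_a\le K$ for all $a$. We claim that this has probability at most $2^{-K}$. In this case \eqref{eq:DD} gives $-2K\le u_a\le K$ for all $a$. Put $Q=q_0^m2^{-k}$. Since $z=Z+\min_au_a$, we have $|\lambda/2-\log Q|=|k-z|\le2K$. Therefore $\nu(L)\le2^{4K}/Q^2$, and all the $x_a$ belong to
$$
\A=\{x\,:\,2^{-3K}/Q\le\mu(x)\le2^{4K}/Q\}.
$$
Clearly $\#\A\le2^{3K}Q$. Suppose the claim is false. Then $\mu(\A)>2^{-K}$, so $\#\A\ge2^{-5K}Q$. Moreover, the number of lines containing at least $S$ points of $\A$ is at least
$$
2^{-5K}Q^2\ge2^{-11K}(\#\A)^2 .
$$
Proposition \ref{prop:rich}, applied with $11K$, gives a subspace $U$ with
$$
\Pr(V_1\subseteq U)\ge2^{-O(K^7)}\qquad\text{and}\qquad q_0^{\dim U}\le2^{O(K^8)}Q .
$$
By Lemma \ref{lem:spread}, $\dim U\ge m-O(K^7)$. Since $\log q_0\le K$, we obtain $q_0^m\le2^{O(K^8)}Q$, that is, $k=O(K^8)$. As $k=K^{10}$, this is impossible when $C_1$ is large. The claim is proved.

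\smallskip
{\bf Case 3:} $R\le r$ and $u_a>K$ for some $a$. We claim that
\begin{equation}\label{eq:gain}
\sum_{a=1}^S\left((D'_a)_+^2-(D_a)_+^2\right)\ge Z .
\end{equation}
Relabel so that $u_1\le\dots\le u_S$. Then $Z=D_1$ and $u_2\ge-r/2$. From \eqref{eq:DD} we get
$$
D'_2\ge D_1-2r,\qquad D'_1\ge D_2-2r,\qquad D'_a\ge D_a-2r\quad(3\le a\le S-1).
$$
If $y\ge x-2r$ and $x\le Z$, then $y_+^2\ge x_+^2-4rZ$. So the terms with $a<S$ contribute at least $-4rSZ$ to \eqref{eq:gain}. For the last term, \eqref{eq:DD} gives
$$
D'_S\ge Z-2r\ge Z/2\qquad\text{and}\qquad D'_S-D_S\ge2u_S-r\ge K .
$$
Since $K\le Z/2$, it follows that $(D'_S)_+^2-(D_S)_+^2\ge KZ/2$. The sum is thus at least $Z(K/2-4rS)=ZK/10\ge Z$, as claimed.

\smallskip
Let $\mathcal B$ be the event that $Z<k_0$ or that Case 1 or Case 2 occurs for some $k\ge k_0$. The sum in \eqref{eq:gain} is always at least $-SZ_+^2$. Hence
$$
Z_+\le\sum_{a=1}^S\left((D'_a)_+^2-(D_a)_+^2\right)+(SZ_+^2+Z_+)\mathbf 1_{\mathcal B}.
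$$
The expectation of the last term is at most
$$
(S+1)k_0^2+2(S+1)\sum_{k\ge k_0}(k+1)^2\,2^{-k^{1/20}}=O(Sk_0^2).
$$
Since $\E\,D_+\le\E\,Z_+$, taking expectations proves the lemma.
\end{proof}

We can now prove the two main results.

\begin{theorem}\label{thm:thick}
There is an absolute constant $A$ with the following property. For every $q$, every split simple group $G$ of rank $n$ over $\F_q$, and every $S$ with $3\le S\le q+1$, each $S$-thick set $\Phi$ of chambers satisfies
$$
\#\Phi\ge2^{-n(S\log q)^A}\,P(q_0).
$$
The chambers defined over $\F_{q_0}$ form an $S$-thick set with $P(q_0)$ elements.
\end{theorem}
\begin{proof}
The last assertion is clear. Note that $S\log q\ge3$, so absolute constants can be absorbed by enlarging $A$. For $n\le8$ the asserted bound is then at most $1$. We may therefore assume that $G$ is classical and $n>8$.

Let $F$ be uniform on $\Phi$. For $1\le j\le n-2$, let $m_j$ be the dimension of $V/V_{j-1}$ in type $A$, and of $V_{j-1}^\perp/V_{j-1}$ otherwise, where $V_0=0$. Let $p_j$ be the conditional probability of the observed value of $V_j$, given $V_1,\dots,V_{j-1}$. Put
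$$
D^{(j)}=m_j\log q_0+\log p_j .
$$
Let $j\le n-3$. Given $V_1,\dots,V_{j-1}$, the chamber $F$ is uniform on an $S$-thick set in a classical building of rank $n-j+1\ge4$. There Lemma \ref{lem:step} applies with $D=D^{(j)}$ and $D'=D^{(j+1)}$. Average over the conditioning and sum over $j$. The quadratic terms telescope, and $D^{(n-2)}\le7\log q$. Hence
$$
\sum_{j=1}^{n-3}\E\,D^{(j)}_+=O\big(n(S\log q)^{41}\big).
$$
The entropy of $(V_1,\dots,V_{n-3})$ is at most $\log\#\Phi$, and so
$$
\log\#\Phi\ge\sum_{j=1}^{n-3}\E(-\log p_j)\ge\Big(\sum_{j=1}^{n-3}m_j\Big)\log q_0-O\big(n(S\log q)^{41}\big).
$$
In type $A$ we have $m_j=n+2-j$ and $N=n(n+1)/2$. In the other types $m_j\ge2(n+1-j)$ and $N\le n^2$. In each case $\sum_{j\le n-3}m_j\ge N-12$. The theorem now follows from \eqref{eq:P}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0\le d\le q-2$, put $S=q+1-d$, and let $q_0$ be the smallest order of a subfield of $\F_q$ with $q_0\ge q-d$. The minimum distance $d_{\min}$ of $T(G,d)$ satisfies
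$$
2^{-n(S\log q)^A}P(q_0)\le d_{\min}\le P(q_0),
$$
with equality on the right if $d=q-q_0$. The minimum distance of $T(G,q-1)$ is $\#W$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:thick} with Proposition \ref{prop:exact}.
\end{proof}

\begin{example}
Take $q=16$. The last column below is the limit of $\log d_{\min}/\log P(q)$ as the rank tends to infinity.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & Tree bound & Minimum distance of $T(G,d)$ & Exponent\\ \hline
$15$ & $\#W$ & $\#W$ & $0$\\
$14$ & $P(2)$ & $P(2)$ & $1/4$\\
$13$ & $P(3)$ & $4^{N-O(n)}$ & $1/2$\\
$12$ & $P(4)$ & $P(4)$ & $1/2$\\
$\le11$ & $P(16-d)$ & $16^{N-O(n)}$ & $1$
\end{tabular}
\end{center}
Over a prime field there is a single step. The exponent is $0$ for $d=q-1$ and $1$ for all $d\le q-2$.
\end{example}

\begin{remark}
The factor lost in Theorem \ref{thm:thick} must depend on $q$. Let $G=\mathrm{SL}_{n+1}$, let $b=4^{n+1}$, and let $q$ be a prime larger than $b^n$. Let $\Omega$ be the set of upper unitriangular integer matrices with $0\le g_{ij}<b^{j-i}$ for $i<j$. These give distinct chambers of the big cell. Matrices that differ by adding a multiple of column $i$ to column $i+1$ lie in a common panel. Clearing the entry $(i,i+1)$ by such an operation shows that $\Omega$ meets at most $2^n\#\Omega/b$ panels of each type. Delete repeatedly the elements of any panel that contains only one or two of those remaining. At most $2n\,2^n\#\Omega/b<\#\Omega$ elements are removed. What is left is a $3$-thick set of size at most $b^{n^3}$, however large $q$ is.
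\end{remark}

\section{Connection with flag codes and Ramanujan complexes}
\label{sec:conn}

\begin{corollary}\label{cor:flag}
Let $1\le d\le q-2$, and suppose that every proper subfield of $\F_q$ has fewer than $q-d$ elements. This holds if $q$ is prime, and also if $d<q-\sqrt q$. Then the relative minimum distance of the flag code $C(G,d)$ lies between
$$
2^{-n((q+1-d)\log q)^A}\qquad\text{and}\qquad(1+1/q)^{-n}.
$$
On the other hand, $C(G,q-1)$ has minimum distance $\#W$ for every $q$.
\end{corollary}
\begin{proof}
The lower bound follows from Theorem \ref{thm:main}, since $C(G,d)\subseteq T(G,d)$ and $q_0=q$. The $d$-th power of a coordinate of extremal weight is supported on a big cell, which has $q^N$ chambers. So the upper bound follows from \eqref{eq:P}.

The code $T(G,q-1)$ consists of the functions on $\X$ with sum zero on each panel. This is the Steinberg module, which is irreducible in the defining characteristic \cite[Ch. 9]{H}. Hence it equals its nonzero submodule $C(G,q-1)$.
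\end{proof}

In particular, the ordinary flag code $C(G,1)$ has relative distance $2^{-\Theta_q(n)}$ for every $q\ge3$, whereas for $q=2$ its minimum distance is only $\#W$. When $d\le q-2$ and $q_0<q$, we do not claim that the upper bound of Theorem \ref{thm:main} holds for the subcode $C(G,d)$.

Beelen, Ghorpade and H{\o}holdt \cite{BGH} remark that the infinite dimensional affine Grassmannian seems an unpromising source of codes. For $\mathrm{PGL}_{n+1}$, its $\F_q$-points are the vertices of the Bruhat--Tits building over $\F_q((t))$. Theorem \ref{thm:thick} has a consequence for the finite quotients of this building.

Let $X$ be such a quotient, assumed to be a connected simplicial complex locally isomorphic to the building. Each chamber of $X$ lies in $n+1$ panels of $q+1$ chambers, and the link of each vertex is the building of type $A_n$ over $\F_q$. Let $\mathcal T$ be the Hecke operator that sums a function over the $\Delta=(q^{n+1}-1)/(q-1)$ neighbors of a vertex corresponding to the points of its link. It is a normal operator. If $X$ is a Ramanujan complex, then $\mathcal T$ has at most $n+1$ orthogonal trivial eigenfunctions, each of constant modulus and with eigenvalue of modulus $\Delta$. On their orthogonal complement $\mathcal T$ has norm at most $(n+1)q^{n/2}$. Infinite explicit families of such complexes were given by Lubotzky, Samuels and Vishne \cite{LSV1,LSV2}.

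\begin{theorem}\label{thm:ram}
There is an absolute constant $A'$ with the following property. Suppose that $3\le S\le q+1$, that $q_0(S)=q$, and that $n\ge(S\log q)^{A'}$. Then there is $c=c(n,q)>0$ such that in every Ramanujan complex $X$ as above, each $S$-thick set contains at least a proportion $c$ of all the chambers.
\end{theorem}
\begin{proof}
Let $\Phi$ be $S$-thick, and let $Y$ be the set of vertices of its chambers. For $y\in Y$, the chambers of $\Phi$ containing $y$ give an $S$-thick set $\Phi_y$ of complete flags in $\F_q^{n+1}$. Let $h$ be the number of points $V_1$ that occur in $\Phi_y$. We first show that $h>q^{3n/4}$.

Take a flag in $\Phi_y$ and an index $j$. Replace $V_{j-1},V_{j-2},\dots,V_1$ in turn, staying inside $\Phi_y$, by subspaces that are not contained in the original $V_{j-1}$. This is possible because at each step at most one member of the panel is excluded. Thus $V_j=V_{j-1}+x$ for a point $x$ occurring in $\Phi_y$. Given $V_{j-1}$, there are therefore at most $\min(h,2q^{n+1-j})$ choices for $V_j$. If $h\le q^{3n/4}$, this gives
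$$
\#\Phi_y\le2^nq^{N-n^2/32},
$$
which contradicts Theorem \ref{thm:thick} when $A'$ is large.

Let $v$ be the number of vertices of $X$. Expanding the indicator function $\mathbf 1_Y$ in eigenfunctions of $\mathcal T$, we find
$$
q^{3n/4}\,\#Y\le\langle\mathcal T\mathbf 1_Y,\mathbf 1_Y\rangle\le(n+1)\Delta\frac{(\#Y)^2}v+(n+1)q^{n/2}\,\#Y .
$$
For large $A'$ we have $q^{3n/4}\ge2(n+1)q^{n/2}$, and so $\#Y/v\ge q^{3n/4}/(2(n+1)\Delta)$. Finally, $\#\Phi\ge\#Y/(n+1)$, while $X$ has $vP(q)/(n+1)$ chambers.
\end{proof}

\begin{corollary}
Let $p$ be a large prime and let $n=\lceil(3\log p)^{A'}\rceil$. On every panel of a Ramanujan complex for $\mathrm{PGL}_{n+1}(\F_p((t)))$, place a shortened binary Hamming code of length $p+1$, with its coordinates in any order. The resulting binary Tanner code has rate at least
$$
1-\frac{(n+1)\lceil\log(p+2)\rceil}{p+1},
$$
and its relative distance is bounded below by a positive number depending only on $p$.
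\end{corollary}
\begin{proof}
The component code has distance $3$ and redundancy $\lceil\log(p+2)\rceil$. Count the parity checks, and apply Theorem \ref{thm:ram} with $S=3$.
\end{proof}

The rate tends to $1$ as $p$ grows. Good codes with weak component codes can also be built from lossless expanders \cite{CRVW}. The point here is that the Ramanujan complexes themselves suffice. For Ramanujan graphs the eigenvalue method \cite{SS} needs component distance of order $\sqrt q$, and Kamber and Kaufman \cite{KK} showed that subfields can produce small dense subgraphs at that threshold. Theorem \ref{thm:ram} shows that in large dimension, once subfields are excluded, there is no other obstruction.

\end{document}
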